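# Stochastic Domination for Holomorphic Determinantal Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sphere, the plane, and the hyperbolic disc each carry a one-parameter family of isometry-invariant determinantal processes with holomorphic kernels. Lyons asked in 2014 whether these families increase stochastically with the parameter. We prove that all three do. The kernels involved are not ordered as operators, so the known domination theorems do not apply. We give a new criterion for domination, which on a finite set is necessary and sufficient for domination to hold in every external field. Further applications concern convex changes of weight, positive line bundles, and magnetic Laplacians.

## 1. Introduction

Let $E$ be a second countable, locally compact Hausdorff space with a Radon measure $\mu$. A point process on $E$ is **determinantal** with kernel $K$ if its joint intensities with respect to $\mu$ are
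$$\rho_k(x_1,\dots,x_k)=\det[K(x_i,x_j)]_{i,j\le k}\qquad(k\ge1).$$
Such a process exists when $K$ is the kernel of a locally trace-class positive contraction (Macchi, 1975; Soshnikov, 2000). All our kernels are of this type. We write $X\preccurlyeq X'$, and say that $X'$ **stochastically dominates** $X$, if the two processes can be coupled so that $X\subseteq X'$ a.s. By Strassen's (1965) theorem, this amounts to comparing the probabilities of all increasing events.

The standard tool for proving domination is the operator order on kernels. On countable sets, Lyons (2003) showed that $K_1\le K_2$ implies domination for projections, and more generally for commuting kernels. Borcea, Brändén, and Liggett (2009) removed the commutativity assumption. Goldman (2010) and Lyons (2014) treated continuous spaces. This theorem supplies, for instance, the couplings of Ginibre ensembles in Ghosh and Peres (2017) and the couplings with Palm measures in Møller and O'Reilly (2021).

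Some of the most familiar processes lie outside its scope. For a continuous real function $\varphi$ on an open set $\Omega\subseteq\mathbb C^d$, let
$$A_\varphi:=\{Fe^{-\varphi/2}\;;\;F\text{ holomorphic on }\Omega\}\cap L^2(\Omega).$$
Let $X_\varphi$ be the determinantal process of the orthogonal projection onto $A_\varphi$.

**Example 1.1.** Take $\Omega=\mathbb C$ and $\varphi=(n+1)\log(1+|z|^2)$, where $n\ge1$ is an integer. Then $X_\varphi$ is the **spherical ensemble** $S_n$. It is the set of eigenvalues of $A^{-1}B$, where $A$ and $B$ are independent $n\times n$ matrices of i.i.d. standard complex Gaussians (Krishnapur, 2009). Stereographic projection turns it into a rotation-invariant process on the sphere.

**Example 1.2.** Take $\Omega=\mathbb C$ and $\varphi=\alpha|z|^2$ with $\alpha>0$. Then $X_\varphi$ is the process $G_\alpha$ of Ginibre (1965), scaled to have intensity $\alpha/\pi$. It is invariant under Euclidean isometries.

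**Example 1.3.** Take the unit disc $\Omega=\mathbb D$ and $\varphi=-(\alpha-1)\log(1-|z|^2)$ with $\alpha>0$. Then $X_\varphi$ is the **hyperbolic process** $B_\alpha$, which is invariant under hyperbolic isometries. For $\alpha=1$, it is the zero set of a power series with i.i.d. complex Gaussian coefficients (Peres and Virág, 2005). For integer $\alpha$, it is the zero set of the determinant of an $\alpha\times\alpha$ matrix of independent such series (Krishnapur, 2009).

In his ICM survey, at the end of the subsection on orthogonal polynomial ensembles, Lyons (2014) raised the question of stochastic monotonicity for each of these families. We know of no previous answer in any of the three cases. Our first main result answers all of them.

**Theorem 1.4.** *For all $n\ge1$ and $0<\alpha<\alpha'$,*
$$S_n\preccurlyeq S_{n+1},\qquad G_\alpha\preccurlyeq G_{\alpha'},\qquad B_\alpha\preccurlyeq B_{\alpha'}.$$
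*Each family can be realized on a single probability space so that it increases with the parameter. On the sphere and in the plane, the joint law can be chosen invariant under all isometries.*

The operator order cannot give this, even after a change of gauge. Indeed, suppose that $\varphi_1\neq\varphi_2$ come from one of the families and that $uA_{\varphi_1}\subseteq A_{\varphi_2}$ with $|u|=1$. Since $e^{-\varphi_1/2}\in A_{\varphi_1}$, there is a holomorphic $g$ with $\log|g|^2=\varphi_2-\varphi_1$. But $\varphi_2-\varphi_1$ is not harmonic.

We therefore replace inclusion by a weaker relation. Call $H$ **admissible** if it is a Hilbert space of continuous functions on $E$ with a continuous reproducing kernel $K$, and
$$q(h):=\|h\|_H^2-\int|h|^2\,d\mu\ge0\qquad(h\in H).$$
If $J:H\to L^2(\mu)$ is the natural map, then $K$ is the kernel of the positive contraction $JJ^*$. Thus $K$ defines a determinantal process $X^H$. For $H=A_\varphi$, we have $q=0$.

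Write $H_1\sqsubseteq H_2$ if for every $h\in H_1$ and $x\in E$, there is some $f\in H_2$ with
$$f(x)=h(x),\qquad |f|\le|h|\ \text{ everywhere},\qquad q_2(f)\le q_1(h).\tag{1.1}$$
The gain over inclusion is that $f$ may depend on $x$. Our second main result is the following.

**Theorem 1.5.** *If $H_1$ and $H_2$ are admissible and $H_1\sqsubseteq H_2$, then $X^{H_1}\preccurlyeq X^{H_2}$.*

In Section 2, we prove this for finite $E$ and show that (1.1) is then equivalent to domination in all external fields. Section 3 passes to general $E$. In Section 4, we prove Theorem 1.4, along with the fact that $X_{\varphi_1}\preccurlyeq X_{\varphi_2}$ whenever $\varphi_2-\varphi_1$ is convex. Section 5 shows that "convex" cannot be replaced by "subharmonic", although positive curvature does suffice for high powers of line bundles. We end with some questions.

## 2. External Fields

Let $F$ be a finite set. For a positive contraction $Q$ on $\ell^2(F)$, let $\mathbf P^Q$ be the corresponding determinantal measure on subsets $S\subseteq F$. When $Q$ is the projection onto a subspace $U$, we write $\mathbf P^U$. We shall use three facts from Sections 5 and 6 of Lyons (2003). Let $u_1,\dots,u_r$ be a basis of $U$.

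* The measure $\mathbf P^U$ is carried by the $r$-element sets, and $\mathbf P^U[\{S\}]$ is proportional to $|\det[u_i(x)]_{i\le r,\,x\in S}|^2$.
* We have $\mathbf P^U[x\in S]=\max_{u\in U}|u(x)|^2/\|u\|^2$.
* An increasing event that does not depend on $x$ has nonpositive covariance with $\{x\in S\}$ (Theorem 6.5 there).

Here and below, $0/0:=0$.

An **external field** is a function $w:F\to(0,\infty)$. For a probability measure $\mathbf P$ on $2^F$, let $\mathbf P_w$ be the probability measure proportional to $\mathbf P[\{S\}]\prod_{x\in S}w(x)$.

It is convenient to present $Q$ as $VV^*$, where $V$ is a linear contraction from a Hilbert space $H$ to $\ell^2(F)$. For $h\in H$, put
$$h(x):=(Vh)(x),\qquad q(h):=\|h\|^2-\|Vh\|^2\ge0.$$
Projecting $h$ onto $(\ker V)^\perp$ leaves $Vh$ unchanged and does not increase $q(h)$. Hence, in the proofs of this section, we may assume that $H$ is finite dimensional.

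The first lemma is a form of the classical extremal property of reproducing kernels. We obtain it from the dilation of a positive contraction to a projection, as in Section 8 of Lyons (2003).

**Lemma 2.1.** *For every field $w$, the measure $\mathbf P^Q_w$ is determinantal, and*
$$\mathbf P^Q_w[x\in S]=\max_{h\in H}\frac{w(x)|h(x)|^2}{\sum_{y\in F}w(y)|h(y)|^2+q(h)}.\tag{2.1}$$

*Proof.* Identify $H$ with $\ell^2(F')$, where $F'$ is disjoint from $F$. The map
$$Wh:=Vh\oplus(I-V^*V)^{1/2}h$$
is an isometry onto a subspace $U\subseteq\ell^2(F\cup F')$. The projection $WW^*$ onto $U$ compresses to $Q$ on $\ell^2(F)$. Therefore $\mathbf P^Q$ is the marginal of $\mathbf P^U$ on $F$.

Extend $w$ by 1 on $F'$. The first fact above gives $\mathbf P^U_w=\mathbf P^{\sqrt w\,U}$, so $\mathbf P^Q_w$ is the marginal of $\mathbf P^{\sqrt w\,U}$ on $F$. It is thus determinantal. The second fact gives (2.1), because the denominator there is $\|\sqrt w\,Wh\|^2$. ∎

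Next we show that one-point probabilities control all increasing events, provided that we know them in every field. The proof is the induction of Feder and Mihail (1992), run with two measures.

**Lemma 2.2.** *Let $\mathbf P^1,\mathbf P^2$ be probability measures on $2^F$, with $\mathbf P^1$ determinantal. Suppose that*
$$\mathbf P^1_w[x\in S]\le\mathbf P^2_w[x\in S]\quad\text{for all fields }w\text{ and all }x\in F.\tag{2.2}$$
*Then $\mathbf P^1\preccurlyeq\mathbf P^2$.*

*Proof.* We use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\mathcal A$ be an increasing event.

Write $\mathbf P^1$ as the marginal of $\mathbf P^U$ on $F$, where $U\subseteq\ell^2(F\cup F')$. Since $|S|$ is constant under $\mathbf P^U$, the covariances of $\mathcal A$ with the events $\{x\in S\}$, for $x\in F\cup F'$, sum to zero. Those with $x\in F'$ are nonpositive. Hence we can fix $x\in F$ such that
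$$\operatorname{Cov}_{\mathbf P^1}\big(\mathbf 1_{\mathcal A},\mathbf 1_{\{x\in S\}}\big)\ge0.\tag{2.3}$$

Apply the field that equals $t$ at $x$ and 1 elsewhere. Let $\mathbf P^{i,+}$ and $\mathbf P^{i,-}$ be the limits of the resulting law of $S\setminus\{x\}$ as $t\to\infty$ and as $t\to0$. Put $p_i:=\mathbf P^i[x\in S]$. If $0<p_i<1$, these limits are the conditional laws given $x\in S$ and given $x\notin S$. If $p_i\in\{0,1\}$, both equal the marginal of $\mathbf P^i$ on $F\setminus\{x\}$.

Each pair $(\mathbf P^{1,\pm},\mathbf P^{2,\pm})$ inherits (2.2) by taking limits. The measures $\mathbf P^{1,\pm}$ are determinantal, by Lemma 2.1 and compactness of the set of positive contractions. So the induction hypothesis applies to both pairs.

On $F\setminus\{x\}$, consider the increasing events $\mathcal A^+:=\{S\,;\,S\cup\{x\}\in\mathcal A\}$ and $\mathcal A^-:=\{S\,;\,S\in\mathcal A\}$. Put $a_i^\pm:=\mathbf P^{i,\pm}(\mathcal A^\pm)$. We have $a_1^\pm\le a_2^\pm$ by induction and $p_1\le p_2$ by (2.2). Also $a_1^-\le a_1^+$: this is (2.3) when $0<p_1<1$, and it follows from $\mathcal A^-\subseteq\mathcal A^+$ otherwise. Therefore
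$$\begin{aligned}
\mathbf P^1(\mathcal A)&=p_1a_1^++(1-p_1)a_1^-\\
&\le p_2a_1^++(1-p_2)a_1^-\\
&\le p_2a_2^++(1-p_2)a_2^-=\mathbf P^2(\mathcal A).\qquad∎
\end{aligned}$$

**Theorem 2.3.** *For $i=1,2$, let $V_i:H_i\to\ell^2(F)$ be linear contractions and put $Q_i:=V_iV_i^*$. The following are equivalent.*

1. *For every field $w$, we have $\mathbf P^{Q_1}_w\preccurlyeq\mathbf P^{Q_2}_w$.*
2. *For every field $w$ and every $x\in F$, we have $\mathbf P^{Q_1}_w[x\in S]\le\mathbf P^{Q_2}_w[x\in S]$.*
3. *For every $h\in H_1$ and $x\in F$, some $f\in H_2$ satisfies (1.1).*

*Proof.* Clearly (1) implies (2). Lemmas 2.1 and 2.2 give the converse, since applying two fields in turn is the same as applying their product. Also, (3) implies (2), because replacing $h$ by $f$ keeps the numerator of (2.1) and does not increase the denominator.

It remains to show that (2) implies (3). If $h(x)=0$, take $f=0$. Otherwise, normalize so that $h(x)=1$. By (2) and (2.1), the affine space $A:=\{f\in H_2\,;\,f(x)=1\}$ is nonempty. Let $C$ be the set of $(s,t)\in\mathbb R^{F\setminus\{x\}}\times\mathbb R$ for which some $f\in A$ satisfies
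$$|f(y)|^2\le s_y\quad(y\ne x),\qquad q_2(f)\le t.$$
This set is convex. It is closed because these inequalities bound $\|f\|$ and $H_2$ is finite dimensional. We must show that $C$ contains the point
$$p:=\big((|h(y)|^2)_{y\ne x},\,q_1(h)\big).$$

If it does not, then some linear functional $\ell$ satisfies $\inf_C\ell>\ell(p)$. Its coefficients are nonnegative, since $C$ is closed under increasing any coordinate. Since $C$ lies in the nonnegative orthant, we may increase all the coefficients slightly and keep the strict inequality. After rescaling, we have $\ell(s,t)=\sum_{y\ne x}w(y)s_y+t$ with all $w(y)>0$. Put $w(x):=1$. Then
$$\inf_{f\in A}\Big(\sum_yw(y)|f(y)|^2+q_2(f)\Big)>\sum_yw(y)|h(y)|^2+q_1(h).$$
By (2.1), this contradicts (2). ∎

**Remark 2.4.** Take $H_i$ to be the range of $Q_i$, with $\|h\|^2=(Q_i^{-1}h,h)$. Then $Q_1\le Q_2$ says that $H_1\subseteq H_2$ and that $q_2\le q_1$ on $H_1$. So the theorem of Borcea, Brändén, and Liggett (2009) is the case $f=h$.

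**Example 2.5.** Let $F$ be the vertex set of a finite simple graph, and attach a complex number $\theta(x,y)$ of modulus 1 to each oriented edge, with $\theta(y,x)=\overline{\theta(x,y)}$. The magnetic Laplacian $\Delta_\theta$ has quadratic form $\sum_{\{x,y\}}|h(x)-\theta(x,y)h(y)|^2$. For $m>0$, put $Q_\theta:=m(m+\Delta_\theta)^{-1}$. When $\theta\equiv1$, this kernel describes the roots of a random rooted spanning forest (Avena and Gaudillière, 2018).

Here $q(h)=m^{-1}(\Delta_\theta h,h)$. By the triangle inequality, a unimodular multiple of $|h|$ satisfies (1.1) for the kernel with $\theta\equiv1$. Hence the root process dominates $\mathbf P^{Q_\theta}$ for every $\theta$. The two kernels are ordered only when they are equal, since the two Laplacians have the same trace.

## 3. The Continuous Case

Regard point processes as random measures, with the vague topology. We need one standard observation.

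**Lemma 3.1.** *If $X_n\preccurlyeq X_n'$ for all $n$, and if $X_n\to X$ and $X_n'\to X'$ in distribution, then $X\preccurlyeq X'$.*

*Proof.* The monotone couplings are tight because their marginals are. The set of pairs of measures $(\xi,\xi')$ with $\xi\le\xi'$ is closed. Thus any limit point is a monotone coupling. ∎

*Proof of Theorem 1.5.* By Lemma 3.1 and a compact exhaustion of $E$, it suffices to show that $X^{H_1}\cap D\preccurlyeq X^{H_2}\cap D$ for each compact $D$.

Fix a metric on $D$ and a finite partition of $D$ into nonempty Borel sets $D_j$. Choose $x_j\in D_j$. Put $m_j:=\mu(D_j)$, and define $\tau(x):=x_j$ for $x\in D_j$.

Let $H$ be either of the two spaces, and write $K_x:=K(\cdot,x)$. We change the norm of $H$ by discretizing $\mu$ on $D$ only:
$$\|h\|_\tau^2:=\sum_jm_j|h(x_j)|^2+\int_{E\setminus D}|h|^2\,d\mu+q(h).\tag{3.1}$$
Then $\|h\|_\tau^2=((I+T)h,h)$, where the self-adjoint operator $T$ is given by
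$$(Th,h)=\int_D\big(|h(\tau x)|^2-|h(x)|^2\big)\,d\mu(x).$$
We have
$$\|T\|\le2\mu(D)\,\sup_{x\in D}\|K_x\|\,\sup_{x\in D}\|K_{\tau x}-K_x\|.$$
The map $x\mapsto K_x$ is norm continuous because $K$ is continuous. Hence $\|T\|\to0$ as the mesh of the partition tends to 0. For small mesh, (3.1) is therefore an equivalent Hilbert norm. Its reproducing kernel
$$K_\tau(x,y)=\big((I+T)^{-1}K_y,K_x\big)$$
tends to $K$ uniformly on $D\times D$.

The map $V_\tau h:=(\sqrt{m_j}\,h(x_j))_j$ is a contraction for the norm (3.1). The matrix of $V_\tau V_\tau^*$ is $[\sqrt{m_jm_l}\,K_\tau(x_j,x_l)]$. Let $X^H_\tau$ be the corresponding determinantal subset of $\{x_j\}$. We have
$$\|h\|_\tau^2-\|V_\tau h\|^2=\int_{E\setminus D}|h|^2\,d\mu+q(h).$$
By (1.1), passing from $h$ to $f$ increases neither term on the right. So condition (3) of Theorem 2.3 holds, and $X_\tau^{H_1}\preccurlyeq X_\tau^{H_2}$.

Finally, for continuous $g:D\to[0,1]$,
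$$\mathbf E\prod_{x\in X^H_\tau}(1-g(x))=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{D^k}\det[K_\tau(\tau y_a,\tau y_b)]_{a,b\le k}\prod_{a=1}^kg(\tau y_a)\,d\mu^k(y).\tag{3.2}$$
Terms in which two of the points lie in the same cell vanish, as they should. By Hadamard's inequality, the determinant is at most $C^k$, with $C$ independent of the partition once the mesh is small. By dominated convergence, (3.2) tends to the same expression for $X^H\cap D$. Thus the Laplace functionals converge, and $X^H_\tau\to X^H\cap D$ in distribution. Lemma 3.1 completes the proof. ∎

## 4. The Sphere, the Plane, and the Disc

Say that a real function $\psi$ on $\Omega$ is **supported** if for every $x\in\Omega$, there is a holomorphic $g$ on $\Omega$ such that $|g|^2\le e^\psi$, with equality at $x$.

**Theorem 4.1.** *If $\varphi_2-\varphi_1$ is supported, then $X_{\varphi_1}\preccurlyeq X_{\varphi_2}$. In particular, this holds when $\Omega$ is convex and $\varphi_2-\varphi_1$ is convex.*

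*Proof.* Put $\psi:=\varphi_2-\varphi_1$. Given $h=Fe^{-\varphi_1/2}\in A_{\varphi_1}$ and $x\in\Omega$, choose $g$ as in the definition, normalized so that $g(x)>0$. Then
$$f:=Fge^{-\varphi_2/2}=h\,ge^{-\psi/2}$$
satisfies $f(x)=h(x)$ and $|f|\le|h|$. The inequality shows also that $f\in A_{\varphi_2}$. Now apply Theorem 1.5.

If $\psi$ is convex, then it has a supporting real-affine function at $x$. Write this function as $2\operatorname{Re}\ell$ with $\ell$ complex affine, and take $g:=e^\ell$. ∎

*Proof of Theorem 1.4.* In the plane and the disc, the differences of the weights are
$$(\alpha'-\alpha)|z|^2\qquad\text{and}\qquad-(\alpha'-\alpha)\log(1-|z|^2).$$
Both are convex. On the sphere, the difference is $\log(1+|z|^2)$. By the Cauchy–Schwarz inequality, it is supported at $x$ by
$$g(z):=\frac{1+\bar xz}{\sqrt{1+|x|^2}}.$$
Theorem 4.1 gives the three dominations.

Now fix one of the families. Let $R$ be the set of positive integers for the sphere, and the set of positive rationals otherwise. Let $\mathcal C$ be the set of laws of increasing families $(X_r)_{r\in R}$ with the prescribed marginals. It is convex and weakly compact. Finitely many monotone couplings can be joined into a Markov chain, so compactness shows that $\mathcal C$ is nonempty.

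The isometry group acts continuously and affinely on $\mathcal C$. For the sphere and the plane, this group is amenable, so it fixes a point of $\mathcal C$ (Day, 1961).

In the plane and the disc, extend the family to real $\alpha$ by taking $\bigcup_{r<\alpha}X_r$. The kernels, with the weights factored out, are $(\alpha/\pi)e^{\alpha z\bar w}$ and $(\alpha/\pi)(1-z\bar w)^{-\alpha-1}$. They depend continuously on $\alpha$, locally uniformly in $z$ and $w$. The expansion used in (3.2) therefore shows that the union has the required law. The extension preserves invariance. ∎

The same argument compares the three geometries with each other.

**Corollary 4.2.** *We have $S_n\preccurlyeq G_{n+1}$ for all $n\ge1$, and $G_\alpha\cap\mathbb D\preccurlyeq B_{\alpha+1}$ for all $\alpha>0$.*

*Proof.* The Hessian of $\log(1+|z|^2)$ has eigenvalues at most 2. Hence $|z|^2-\log(1+|z|^2)$ is convex, which gives the first claim.

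For the second, restrict the functions in $A_{\alpha|z|^2}$ to $\mathbb D$ and keep their norms. This gives an admissible space on $\mathbb D$ whose process is $G_\alpha\cap\mathbb D$. The difference of the weights is $\alpha\sum_{k\ge2}|z|^{2k}/k$, which is convex. The function $f$ from the proof of Theorem 4.1 satisfies (1.1), since $q_2=0\le q_1$. ∎

## 5. Curvature

In one complex dimension, $X_\varphi$ is a gas of charges in a background of density $\Delta\varphi/4\pi$. One might expect that adding background always adds points, that is, that subharmonicity of $\varphi_2-\varphi_1$ is enough in Theorem 4.1. This is false.

For $t\ge0$, let $Y_t$ be the process of the space of square-integrable functions $F(z)|z|^te^{-|z|^2/2}$ with $F$ entire. Thus $Y_0=G_1$, and the weights of $Y_0$ and $Y_t$ differ by the subharmonic function $t\log|z|^2$.

**Proposition 5.1.** *We have $Y_t\preccurlyeq Y_0$ iff $t$ is an integer.*

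*Proof.* If $t$ is an integer, then unimodular multiples of $F(z)z^te^{-|z|^2/2}$ satisfy (1.1).

Conversely, suppose that $Y_t\subseteq Y_0$ in some coupling. The squared moduli of the points of $Y_t$ are distributed as a set of independent $\mathrm{Gamma}(k+t)$ variables, $k\ge1$ (Kostlan, 1992; Hough, Krishnapur, Peres, and Virág, 2009, Section 4.7). For $\lambda>0$, put
$$Z_t(\lambda):=\sum_{z\in Y_t}e^{-\lambda|z|^2},\qquad M_t(\lambda):=\mathbf EZ_t(\lambda)=\frac{(1+\lambda)^{-t}}{\lambda}.$$
Since $0\le-M_t'(\lambda)\le(1+t)/\lambda^2$, independence gives
$$0\le\operatorname{Cov}\big(Z_t(\lambda),Z_t(\lambda')\big)=M_t(\lambda+\lambda')-M_t(\lambda+\lambda'+\lambda\lambda')\le\frac{(1+t)\lambda\lambda'}{(\lambda+\lambda')^2}.$$
Hence $J^{-1}\sum_{j\le J}Z_t(2^{-j})$ has variance $O(1/J)$, and the same holds for $Z_0$. Also, $M_0(\lambda)-M_t(\lambda)\to t$ as $\lambda\to0$. It follows that
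$$\frac1J\sum_{j=1}^J\ \sum_{z\in Y_0\setminus Y_t}e^{-2^{-j}|z|^2}\longrightarrow t\quad\text{in probability}.$$
By monotone convergence, the left side tends a.s. to $|Y_0\setminus Y_t|$. Therefore $t$ is an integer. ∎

The expectation is nevertheless correct for high powers of line bundles. Let $M$ be a connected compact complex manifold with a smooth volume form. For a Hermitian holomorphic line bundle $L$ on $M$, let $X_L$ be the determinantal process of the projection onto its holomorphic sections (Berman, 2014).

**Theorem 5.2.** *If $L$ has positive curvature, then there is a $k_0$ such that $X_{L'}\preccurlyeq X_{L'\otimes L^k}$ for all $k\ge k_0$ and all Hermitian holomorphic line bundles $L'$. In particular, if the curvature of $L_2$ is strictly larger than that of $L_1$, then $X_{L_1^k}\preccurlyeq X_{L_2^k}$ for all large $k$.*

*Proof.* We claim that for large $k$, every point of $M$ is a maximum point of $|s|$ for some nonzero holomorphic section $s$ of $L^k$.

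Give $M$ the Kähler metric defined by the curvature of $L$, and let $\Pi_k$ be the Bergman kernel of $L^k$ for this metric. The function
$$u_{k,x}(y):=|\Pi_k(y,x)|/\Pi_k(x,x)$$
is the pointwise norm of a holomorphic section, and it equals 1 at $x$. We use two standard estimates, both uniform in $x$, with positive constants $c,c',C$.

* In normal coordinates at $x$, the function $v\mapsto u_{k,x}(v/\sqrt k)$ converges to $e^{-c|v|^2}$ in $C^2$ on bounded sets (Ma and Marinescu, 2007, Chapter 4).
* For large $k$, we have $u_{k,x}(y)\le Ce^{-c'\sqrt k\,d(x,y)}$ (Ma and Marinescu, 2015).

Choose $r>0$ so that the Gaussian has negative definite Hessian on $\{|v|\le r\}$. For large $k$, the two estimates show that $u_{k,x}<1$ outside the ball of radius $r/\sqrt k$ about $x$, and that $u_{k,x}$ is strictly concave in the coordinates on that ball. So $u_{k,x}$ has a unique maximum point $m_k(x)$, and $d(x,m_k(x))\le r/\sqrt k$.

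By uniqueness and compactness, $m_k$ is continuous. For large $k$, it is homotopic to the identity, so it has degree 1 and is surjective. This proves the claim.

Now let $h$ be a holomorphic section of $L'$ and let $x\in M$. Choose $s$ with $|s|\le1=|s(x)|$. Then $|h\otimes s|\le|h|$, with equality at $x$. On the union of the open top-dimensional simplices of a smooth triangulation, a set of full measure, both bundles have continuous unit frames. There the sections become functions, and a unimodular multiple of $h\otimes s$ satisfies (1.1). Theorem 1.5 gives the first assertion.

For the second, take $L:=L_2\otimes L_1^{-1}$ and $L':=L_1^k$. ∎

## 6. Open Questions

Our proofs give the existence of monotone couplings, but no description of them. The spherical ensemble seems the best place to look for one.

**Question 6.1.** Is there an explicit rule for adding a point to $S_n$ so as to obtain $S_{n+1}$?

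The fixed-point argument of Section 4 is unavailable in the disc, whose isometry group is not amenable.

**Question 6.2.** Is there an isometry-invariant monotone coupling of $B_\alpha$ and $B_{\alpha'}$ for $\alpha<\alpha'$?

Corollary 4.2 shows that $S_n\preccurlyeq G_\alpha$ for $\alpha\ge n+1$. Comparing intensities at the origin shows that $\alpha\ge n$ is necessary.

**Question 6.3.** What is the least $\alpha$ for which $S_n\preccurlyeq G_\alpha$?
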